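\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}

\title{Necessary and sufficient conditions for the limit theorem\\ of Tail Inverse Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tail Inverse Regression (TIREX) estimates the directions of a covariate space that govern the extremes of a response. It is built on partial sums over the covariates attached to the $k$ largest of $n$ responses. Aghbalou, Portier, Sabourin and Zhou proved that these sums have a Brownian limit when the conditional moments of the covariates are smooth and convergent in the tail, which excludes the Gaussian linear model. We give necessary and sufficient conditions for convergence along every intermediate sequence, allowing any continuous scale factor depending on $k/n$. We also find all continuous limits: they form an explicit family of self-similar Gaussian processes. For integrals of the process we prove a finite sample expansion that holds in any dimension under a second moment alone, with a remainder of optimal order. Asymptotic normality of the TIREX matrices and of the estimated subspace follows without any smoothness assumption.
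\end{abstract}

\section{Introduction}

Large values of a response $Y$, such as financial losses or river levels, often have to be predicted from a long vector of covariates $Z\in\rset^p$. Only the $k\ll n$ largest responses in a sample of size $n$ are informative, so it is natural to look first for a few linear combinations of $Z$ that suffice for the task. \citet{apsz} introduced Tail Inverse Regression (TIREX) for this purpose. The method sorts the sample by decreasing response and forms the first $k$ partial sums of a statistic $H$, which is either $Z$ or $ZZ^\top-I_p$. The main result of that paper, its Theorem~3, is a functional central limit theorem for these sums.

The theorem requires the moments of $H$ given $Y>y$ to converge as $y$ grows, and it has a differentiability assumption. Convergence already fails when $(Z,Y)$ is a correlated Gaussian vector, because large responses then come with large covariates. This paper determines exactly when the limit theorem holds, what replaces it when the moments diverge, and what remains true with no smoothness.

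\medskip\noindent{\bf Supervised dimension reduction for extremes.}
Other approaches to the same problem are the tail dimension reduction of \citet{gardes} and the extreme partial least squares of \citet{bousebata}; see \citet{survey} for a review. Extreme partial least squares accommodates diverging moments through a single-index inverse model with regularly varying ingredients. \citet{girard} extend it to functional covariates and prove consistency results for empirical tail moments. The differentiability assumption of \citet{apsz} remains in use: it is Assumption~(A1) in the recent work of \citet{chenzhou}.

\medskip\noindent{\bf Sums of concomitants.}
The summands of TIREX are concomitants of order statistics. Functional limit theorems for a fixed fraction of the sample go back to \citet{bhattacharya}; see also \citet{davydov}. Weighted sums are treated by \citet{yang} and \citet{gribkova}. For $k/n\to0$, \citet{cai} prove asymptotic normality of the empirical marginal expected shortfall under heavy tail and tail dependence assumptions. \citet{portier} obtains a central limit theorem, uniform over a class of functions, for conditionally centered nearest neighbor sums with continuous conditional moments. \citet{bugni} approximate the joint law of $k$ concomitants under restrictions on the growth of $k$. The conditions in these works are sufficient ones.

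Necessary and sufficient conditions are known for sums of the order statistics themselves, that is, for a scalar $H$ that is a monotone function of $Y$ \citep{chm,cm92,cm94}. In that case these references go further than we do, since they cover individual sequences $k$ and infinite variances. Their theory is formulated through the monotone quantile function. For a vector of covariates the regression of $H$ on $Y$ is an arbitrary square integrable function, and we know of no earlier characterization.

\medskip\noindent{\bf Contributions and outline.}
Section~\ref{sec:background} recalls TIREX and its limit theorem. Section~\ref{sec:conditions} introduces four conditions, which we call tail regularity, and checks them in several models. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:process}, states that tail regularity is equivalent to convergence of the rescaled process along every intermediate sequence, and identifies all limits. Corollary~\ref{cor:exact} gives the exact conditions for the conclusion of Theorem~3 in \citet{apsz}.

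Section~\ref{sec:estimation} turns to estimation. Theorem~\ref{thm:finite} is a finite sample expansion valid for every square integrable $H$. Theorem~\ref{thm:space} deduces the limit laws of the TIREX matrices and of their eigenspaces. The convergence of eigenspaces was left open in \citet{apsz}. In the Gaussian linear model we find the rate $\{k\log(n/k)\}^{-1/2}$. Two auxiliary lemmas and Theorem~\ref{thm:finite} are proved in the appendix.

\section{Background: Tail Inverse Regression and its empirical process}\label{sec:background}

Throughout, $Y$ has a continuous distribution function $F_Y$ and $U=1-F_Y(Y)$. Thus $U$ is uniform, and $\{U\le t\}$ is an exceedance of probability $t$. We write $\EE_t=\EE[\,\cdot\mid U\le t]$. The observed covariate $Z$ is standardized: $\EE Z=0$ and $\Var Z=I_p$. Matrices are identified with vectors when needed, $\|\cdot\|$ is the Euclidean (Frobenius) norm, and $\|\cdot\|_2$ is the norm of $L^2(0,1)$.

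Let $E_e\subset\rset^p$ have dimension $d$ and orthogonal projector $P_e$, and let $Q_e=I_p-P_e$. Following \citet{apsz}, $E_e$ is an \emph{extreme sufficient dimension reduction space} if
\begin{equation}\label{eq:tci}
\varepsilon(t):=t^{-1}\,\EE\big|\PP(U\le t\mid Z)-\PP(U\le t\mid P_eZ)\big|\longrightarrow0\qquad(t\to0).
\end{equation}
The first order method TIREX1 uses $H=Z$, and the second order method TIREX2 uses $H=ZZ^\top-I_p$. Both rely on the identity
\begin{equation}\label{eq:lc}
\EE[Q_eH\mid P_eZ]=0 .
\end{equation}
For TIREX1 it is the usual linearity condition. For TIREX2 it follows from that condition when $\Var(Z\mid P_eZ)$ is constant.

From now on $H$ is any random vector in $\rset^q$ with $\EE\|H\|^2<\infty$. Given independent copies $(H_i,U_i)_{i\le n}$, let $U_{(1)}<\dots<U_{(n)}$ be the order statistics and $H_{[i]}$ the vector paired with $U_{(i)}$. For $u\in[0,1]$ put
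\[
D_n(u)=\frac nk\,\EE\big[H\un\{U\le uk/n\}\big],\qquad
\hat D_n(u)=\frac1k\sum_{i\le\lceil ku\rceil}H_{[i]} .
\]
When $H$ is a matrix with $p$ rows, the TIREX matrix is $\hat M_n=\int_0^1\hat D_n\hat D_n^\top\ud u$. The estimate $\hat P_n$ of $P_e$ is the projector on its $d$ leading eigenvectors.

A sequence $k=k(n)$ is \emph{intermediate} if $k\to\infty$ and $k/n\to0$. Theorem~3 of \citet{apsz} makes the following assumptions.\footnote{There $H=h(V)$, and the truncation in (S2) is written in terms of $\|V\|$. That version implies (S2) when $h$ is locally bounded, as it is for both TIREX methods, and (S2) is what the proof uses.}
\begin{itemize}
\item[(S1)] For each coordinate $H^{(j)}$, the maps $t\mapsto\EE[(H^{(j)})^l\un\{U\le t\}]$, $l=1,2$, are differentiable on $(0,1)$ and their derivatives extend continuously to $0$.
\item[(S2)] $\EE_t[HH^\top]\to\Xi$ as $t\to0$, and
\begin{equation}\label{eq:uiH}
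\lim_{A\to\infty}\limsup_{t\to0}\EE_t\big[\|H\|^2\un\{\|H\|>A\}\big]=0 .
\end{equation}
\item[(S3)] $\EE_tH\to\nu$ as $t\to0$.
\end{itemize}
It concludes that, for every intermediate sequence, $\sqrt k(\hat D_n-D_n)$ converges weakly in $\ell^\infty([0,1])$ to a Brownian motion with covariance matrix $\Xi-\nu\nu^\top$.

\section{Tail regularity}\label{sec:conditions}

\subsection{Definition}

Let $\bar m(t)=\EE_tH$ and $\Sigma(t)=\Var(H\mid U\le t)$. The map $t\mapsto t\bar m(t)$ is absolutely continuous. Let $\cT\subset(0,1)$ be the set, of full measure, where it is differentiable, and let $m(t)$ be its derivative. Then $m(t)$ is a version of $\EE[H\mid U=t]$. The central quantity is a vector analogue of the mean excess function,
\begin{equation}\label{eq:r}
r(t)=\bar m(t)-m(t)=-t\,\bar m'(t),\qquad t\in\cT .
\end{equation}
A \emph{scale} is a continuous function $a:(0,1)\to(0,\infty)$. Only its values near $0$ matter. We set
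\[
\xi_t=\frac{H-\bar m(t)}{a(t)},\qquad \ell_\gamma(u)=\int_u^1s^{-\gamma-1}\ud s .
\]

\begin{definition}[Tail regularity]\label{def:reg}
The pair $(H,Y)$ is \emph{tail regular} with scale $a$ and parameters $\gamma<1/2$, $\Lambda\in\rset^{q\times q}$, $c\in\rset^q$ if, as $t\to0$,
\begin{itemize}
\item[(C1)] $a(tu)/a(t)\to u^{-\gamma}$ for all $u>0$;
\item[(C2)] $\Sigma(t)/a(t)^2\to\Lambda$;
\item[(C3)] $\lim_{A\to\infty}\limsup_{t\to0}\EE_t[\|\xi_t\|^2\un\{\|\xi_t\|>A\}]=0$;
\item[(C4)] $r(t)/a(t)\to c$ along $\cT$.
\end{itemize}
It is \emph{weakly tail regular} if (C1)--(C3) hold together with
\begin{itemize}
\item[(C4$'$)] $\{\bar m(tu)-\bar m(t)\}/a(t)\to c\,\ell_\gamma(u)$ for all $u>0$.
\end{itemize}
\end{definition}

We denote by $W_{\gamma,\Lambda,c}$ the continuous centered Gaussian process on $[0,1]$, started at $0$, with
\begin{equation}\label{eq:cov}
\EE\big[W(u)W(v)^\top\big]=u^{1-2\gamma}\Lambda+u^{1-\gamma}\Big(v^{-\gamma}+\int_u^vs^{-\gamma-1}\ud s\Big)cc^\top,\qquad0<u\le v\le1 .
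\end{equation}
It is constructed after Lemma~\ref{lem:gamma}. For $\gamma=0$ and $c=0$ it is a Brownian motion.

\begin{remark}[Relation to the earlier assumptions]\label{rem:S}
Conditions (S2) and (S3) imply weak tail regularity with $a\equiv1$, $\gamma=0$, $c=0$ and $\Lambda=\Xi-\nu\nu^\top$. If (S1) also holds, then $m(t)$ has a limit, which must be $\nu$. So $r(t)\to0$ and the pair is tail regular. The part of (S1) about second moments is not needed.
\end{remark}

\subsection{Examples and discussion}\label{sec:examples}

Below $\omega$ is a unit vector and $y_t$ is the $(1-t)$-quantile of $Y$.

\medskip\noindent{\bf Model A (Gaussian linear model).}
Let $(Z,Y)$ be centered Gaussian with $\Var Y=1$ and $\EE[ZY]=\varrho\omega$, where $0<\varrho<1$. Then $Z=\varrho Y\omega+N$, with $N\sim\mathcal N(0,I_p-\varrho^2\omega\omega^\top)$ independent of $Y$. We have $y_t^2\sim2\log(1/t)$, and given $U\le t$ each moment of $y_t(Y-y_t)$ stays bounded as $t\to0$. Hence $H=Z$ is tail regular with $a\equiv1$, $\gamma=0$, $c=0$ and $\Lambda=\Var N$. From
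\[
ZZ^\top=\varrho^2Y^2\omega\omega^\top+\varrho Y(\omega N^\top+N\omega^\top)+NN^\top
\]
we see that $H=ZZ^\top-I_p$ is tail regular with $a(t)=\varrho y_t$, $\gamma=0$, $c=0$ and $\Lambda=\Var(\omega N^\top+N\omega^\top)$. For both choices of $H$, each of (S1), (S2) and (S3) fails.

\medskip\noindent{\bf Model B (Student covariates).}
Let $Z$ be a standardized spherical Student vector with $1/\gamma>2$ degrees of freedom, and let $Y=\omega^\top Z$. Then $Z=Y\omega+(1/\gamma-2+Y^2)^{1/2}N$, where $N$ is a centered Student vector in $\omega^\perp$ with $1/\gamma+1$ degrees of freedom, independent of $Y$. The law of $Y/y_t$ given $U\le t$ converges to that of $U^{-\gamma}$, with all moments of order below $1/\gamma$. Hence $H=Z$ is tail regular with $a(t)=y_t$, index $\gamma$ and $c=\gamma\omega/(1-\gamma)$. The process \eqref{eq:cov} then has dependent increments.

\medskip\noindent{\bf Model C (all parameters).}
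Let $\gamma<1/2$ and suppose that $\Omega=(1-2\gamma)\Lambda-cc^\top$ is positive semidefinite. Take $N\sim\mathcal N(0,\Omega)$ independent of $U$, and set
\[
H=U^{-\gamma}N+(1-\gamma)\ell_\gamma(U)\,c,\qquad a(t)=t^{-\gamma}.
\]
We have $\ell_\gamma(tu)=\ell_\gamma(t)+t^{-\gamma}\ell_\gamma(u)$, and $(1-\gamma)\ell_\gamma(U)$ has mean $1$ and variance $1/(1-2\gamma)$. So $r(t)=c\,a(t)$, and the law of $\xi_t$ given $U\le t$ is that of $H-\EE H$, which has variance $\Lambda$. The pair is tail regular with parameters $(\gamma,\Lambda,c)$.

\medskip\noindent{\bf Model D (oscillation).}
Let $H=\sin(1/U)$. Integration by parts gives $\bar m(t)=O(t)$ and $\Sigma(t)\to1/2$, so (S2) and (S3) hold. But $r(t)=-\sin(1/t)+O(t)$. With $a\equiv1$ the pair is weakly tail regular and not tail regular.

\subsection{Technical consequences}

Define the rescaled regression functions
\[
\phi_t(u)=\frac{m(tu)-\bar m(t)}{a(t)},\qquad
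\bar\phi_t(u)=\frac1u\int_0^u\phi_t=\frac{\bar m(tu)-\bar m(t)}{a(t)},\qquad
\rho_t(u)=\bar\phi_t(u)-\phi_t(u)=\frac{r(tu)}{a(t)} .
\]
Statements about $\phi_t(u)$ and $\rho_t(u)$ refer to $tu\in\cT$. Put $\bar\phi=c\,\ell_\gamma$ and
\[
\phi(u)=\big(u\bar\phi(u)\big)'=\bar\phi(u)-cu^{-\gamma}=c\,\{(1-\gamma)\ell_\gamma(u)-1\}.
\]
The next lemma does not use (C3). This matters in the proof of necessity.

\begin{lemma}\label{lem:tech}
\emph{(i)} Assume (C1) and (C4). Then $\phi_t\to\phi$ and $\bar\phi_t\to\bar\phi$ uniformly on compact subsets of $(0,\infty)$, so (C4$'$) holds. For each $\theta\in(\max(\gamma,0),1/2)$ there is $C$ such that $\|\phi_t(u)\|\le Cu^{-\theta}$ for $u\in(0,2]$ and small $t$.

\emph{(ii)} Assume (C1), (C2) and (C4$'$). Then, for $u>0$,
\begin{equation}\label{eq:psi}
t^{-1}\EE\big[\xi_t\xi_t^\top\un\{U\le tu\}\big]\longrightarrow\Psi(u):=u^{1-2\gamma}\Lambda+u\bar\phi(u)\bar\phi(u)^\top ,
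\end{equation}
and the traces converge uniformly on $[0,2]$, with $\Psi(0)=0$. Moreover $\phi_t\to\phi$ weakly in $L^2(0,1)$, and $(1-2\gamma)\Lambda\succeq cc^\top$.
\end{lemma}

\begin{proof}
(i) The uniform convergence theorem and Potter's bounds \citep[Theorems 1.5.2 and 1.5.6]{bgt} show that $\rho_t(u)\to cu^{-\gamma}$ locally uniformly and that $\|\rho_t(u)\|\le Cu^{-\theta}$ on $(0,2]$. By \eqref{eq:r}, $\bar\phi_t(u)=\int_u^1\rho_t(s)s^{-1}\ud s$. Since $\phi_t=\bar\phi_t-\rho_t$, all claims follow.

(ii) The left side of \eqref{eq:psi} equals $u\{\Sigma(tu)/a(t)^2+\bar\phi_t(u)\bar\phi_t(u)^\top\}$, which gives the limit. Its trace is nondecreasing in $u$, and $\Psi$ is continuous on $[0,2]$ because $\gamma<1/2$. So the traces converge uniformly. Jensen's inequality gives $\int_0^1\phi_t\phi_t^\top\preceq\Sigma(t)/a(t)^2$. Thus $\phi_t$ is bounded in $L^2$, and $\int_0^u\phi_t\to\int_0^u\phi$ for each $u$ by (C4$'$). This is weak convergence. By weak lower semicontinuity of the norm, $\Lambda\succeq\int_0^1\phi\phi^\top=cc^\top/(1-2\gamma)$.
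\end{proof}

\section{The tail empirical process}\label{sec:process}

\subsection{Framework and notations}

Write $\delta=k/n$ and $u_k=\lceil ku\rceil/k$. Since $\hat D_n(u)=\hat D_n(u_k)$, we center on the same grid and study
\[
X_{n,k}(u)=\frac{\sqrt k}{a(k/n)}\big\{\hat D_n(u)-D_n^*(u)\big\},\qquad D_n^*(u)=D_n(u_k).
\]
With this centering the process does not change when a constant is added to $H$. The centering at $D_n$ is treated in Corollary~\ref{cor:exact}. Weak convergence is denoted by $\leadsto$.

\subsection{Main result}

\begin{theorem}[Characterization of convergence and of the limits]\label{thm:main}
Let $F_Y$ be continuous, let $\EE\|H\|^2<\infty$, and let $a$ be a scale.
\begin{itemize}
\item[(i)] If $(H,Y)$ is tail regular with scale $a$ and parameters $(\gamma,\Lambda,c)$, then $X_{n,k}\leadsto W_{\gamma,\Lambda,c}$ in $\ell^\infty([0,1])$ for every intermediate sequence.
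\item[(ii)] Conversely, let $W$ be a process with continuous paths that is not identically zero. If $X_{n,k}\leadsto W$ in $\ell^\infty([0,1])$ for every intermediate sequence, then $(H,Y)$ is tail regular with scale $a$.
\item[(iii)] The limits that can occur in \emph{(ii)} are exactly the processes $W_{\gamma,\Lambda,c}$ with $\gamma<1/2$, $\Lambda\ne0$ and $(1-2\gamma)\Lambda\succeq cc^\top$.
\end{itemize}
\end{theorem}

\begin{cor}[Exact conditions for the Brownian limit]\label{cor:exact}
Let $\Lambda\ne0$. The process $\sqrt k(\hat D_n-D_n)$ converges weakly to a Brownian motion with covariance matrix $\Lambda$ for every intermediate sequence if and only if $\Sigma(t)\to\Lambda$, $r(t)\to0$ along $\cT$, and \eqref{eq:uiH} holds.
\end{cor}

By Remark~\ref{rem:S}, the conditions of the corollary follow from (S1)--(S3). The proof of its `if' part also allows $\Lambda=0$, so Theorem~3 of \citet{apsz} is a special case. Models A and B are covered by Theorem~\ref{thm:main} and not by that result. Model D shows that its conclusion becomes false if (S1) is simply deleted.

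\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \citet{apsz}, we write the process as a random time change of a sum of independent terms. Let $\xi_{\delta,i}=\{H_i-\bar m(\delta)\}/a(\delta)$ and $U_{(0)}=0$, and set
\begin{gather*}
\Gamma_n(v)=k^{-1/2}\sum_{i\le n}\big(\xi_{\delta,i}\un\{U_i\le\delta v\}-\EE[\xi_\delta\un\{U\le\delta v\}]\big),\\
\beta_n(v)=k^{-1/2}\sum_{i\le n}\big(\un\{U_i\le\delta v\}-\delta v\big),\qquad T_n(u)=U_{(\lceil ku\rceil)}/\delta .
\end{gather*}
Exactly $ku_k$ of the $U_i$ are at most $\delta T_n(u)$. Therefore
\begin{equation}\label{eq:dec}
X_{n,k}(u)=\Gamma_n(T_n(u))+\sqrt k\int_{u_k}^{T_n(u)}\phi_\delta(v)\ud v,\qquad
\sqrt k\,\{T_n(u)-u_k\}=-\beta_n(T_n(u)).
\end{equation}

\subsubsection*{Intermediate results}

The next two lemmas are proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:max}
Let $(\zeta_i,U_i)_{i\le n}$ be independent copies of $(\zeta,U)$, where $\zeta$ is a square integrable vector. Let $S(x)=\sum_i(\zeta_i\un\{U_i\le x\}-\EE[\zeta\un\{U\le x\}])$. For every compact interval $I$,
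\[
\EE\sup_{x,y\in I}\|S(y)-S(x)\|^2\le64\,n\,\EE\big[\|\zeta\|^2\un\{U\in I\}\big].
\]
\end{lemma}

\begin{lemma}\label{lem:gamma}
Under weak tail regularity, $(\Gamma_n,\beta_n)\leadsto(\Gamma,\beta)$ in $\ell^\infty([0,2])$ for every intermediate sequence. The limit is a continuous centered Gaussian process. With $s=\min(u,v)$, it satisfies $\EE[\Gamma(u)\Gamma(v)^\top]=\Psi(s)$, $\EE[\Gamma(u)\beta(v)]=s\bar\phi(s)$ and $\EE[\beta(u)\beta(v)]=s$.
\end{lemma}

For $u\le v$ the covariance of $\Gamma-\phi\beta$ is $u^{1-2\gamma}\Lambda+u\{\bar\phi(u)-\phi(u)\}\{\bar\phi(u)-\phi(v)\}^\top$, which equals \eqref{eq:cov}. The process tends to $0$ at the origin, since $\phi(u)=O(u^{-\theta})$ for some $\theta<1/2$ and $\beta$ is a Brownian motion. So we may take $W_{\gamma,\Lambda,c}=\Gamma-\phi\beta$.

Let $\beta_n^*=\sup_{[0,2]}|\beta_n|$. Lemma~\ref{lem:max} gives $\EE(\beta_n^*)^2\le128$. If $\beta_n^*\le\sqrt k$, at least $k$ of the $U_i$ are at most $2\delta$, and \eqref{eq:dec} yields
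\begin{equation}\label{eq:T}
T_n(1)\le2,\qquad\sup_{u\le1}|T_n(u)-u_k|\le\beta_n^*/\sqrt k .
\end{equation}
Combining \eqref{eq:dec}, \eqref{eq:T} and Lemma~\ref{lem:tech}(i), we find that (C1) and (C4) imply, for each $\epsilon\in(0,1)$,
\begin{equation}\label{eq:away}
\sup_{\epsilon\le u\le1}\big\|X_{n,k}(u)-\Gamma_n(T_n(u))+\phi(u)\beta_n(T_n(u))\big\|=o_\PP(1).
\end{equation}

\subsubsection*{Sufficiency}

Assume tail regularity. By \eqref{eq:T}, \eqref{eq:away} and Lemma~\ref{lem:gamma}, $X_{n,k}\leadsto\Gamma-\phi\beta$ in $\ell^\infty([\epsilon,1])$ for each $\epsilon>0$. To prove (i) it remains to show that, for all $x>0$,
\begin{equation}\label{eq:origin}
\lim_{\epsilon\to0}\limsup_n\PP\Big(\sup_{u\le\epsilon}\|X_{n,k}(u)\|>x\Big)=0 .
\end{equation}
The term $\Gamma_n(T_n(u))$ of \eqref{eq:dec} has this property by \eqref{eq:T} and Lemma~\ref{lem:gamma}. For the other term we use Lemma~\ref{lem:tech}(i) and the inequality $|\int_y^zv^{-\theta}\ud v|\le|z-y|y^{-\theta}/(1-\theta)$, valid for $y>0$ and $z\ge0$. On the event $T_n(1)\le2$, the supremum of that term over $u\le\epsilon$ is at most a constant times
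\[
k^{\theta-1/2}\max_{1\le j\le\lceil k\epsilon\rceil}j^{-\theta}|nU_{(j)}-j| .
\]
Represent the $U_{(j)}$ as $G_j/G_{n+1}$, where the $G_j$ are partial sums of independent standard exponential variables. Then
\[
nU_{(j)}-j=\frac n{G_{n+1}}(G_j-j)+j\Big(\frac n{G_{n+1}}-1\Big).
\]
The last term contributes $O_\PP(\sqrt{k/n})$. In the first one $n/G_{n+1}\to1$, and the inequality of \citet{hajek} gives
\[
\PP\Big(k^{\theta-1/2}\max_{j\le\lceil k\epsilon\rceil}j^{-\theta}|G_j-j|>x\Big)\le\frac{k^{2\theta-1}}{x^2}\sum_{j\le\lceil k\epsilon\rceil}j^{-2\theta}\le\frac{(\epsilon+1/k)^{1-2\theta}}{(1-2\theta)x^2}.
\]
This proves \eqref{eq:origin}.

\subsubsection*{Necessity: rapidly growing $k$}

Assume the hypothesis of (ii). Then $X_{n_j,k_j}\leadsto W$ whenever $k_j\to\infty$ and $k_j/n_j\to0$. Indeed every subsequence has a further subsequence with $n_j$ strictly increasing, and this can be completed to an intermediate sequence. We first let $k$ grow fast, which gives (C1), (C2) and (C4).

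\medskip\noindent\emph{Step 1: convergence of covariances.}
For $t\in\cT$ let
\begin{equation}\label{eq:f}
f_t(H,U)=\{H-m(t)\}\un\{U\le t\}.
\end{equation}
Its mean is $t\,r(t)$, and for $s\le t$
\begin{equation}\label{eq:K}
K(s,t):=\Cov(f_s,f_t)=s\big[\Sigma(s)+r(s)\{\bar m(s)-m(t)-t\,r(t)\}^\top\big].
\end{equation}
Let $\mathbb G_n$ be the usual empirical process of the sample. Fix $t\in\cT$ and integers $j=nt+O(1)$. Since $U_{(j)}\to t$ in probability, Lemma~\ref{lem:max} lets us replace $s=U_{(j)}$ by $s=t$ in $\mathbb G_n(H\un\{U\le s\})$ and in $\mathbb G_n(\un\{U\le s\})$, with error $o_\PP(1)$. In particular $\sqrt n(j/n-U_{(j)})=\mathbb G_n(\un\{U\le t\})+o_\PP(1)$. Differentiability at $t$ gives $\int_{j/n}^{U_{(j)}}m=m(t)(U_{(j)}-j/n)+o_\PP(n^{-1/2})$. Together these give the classical expansion at a fixed level,
\[
n^{-1/2}\Big\{\sum_{i\le j}H_{[i]}-j\bar m(j/n)\Big\}=\mathbb G_nf_t+o_\PP(1).
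\]
In Steps 1--4, $\delta$ is a free parameter in $(0,1)$, and $b(\delta)=\delta a(\delta)^2$. For fixed $\delta$ and $n\to\infty$, the values of $X_{n,\lceil n\delta\rceil}$ at finitely many points $u$ with $\delta u\in\cT$ thus have a centered Gaussian limit, with covariances $K(\delta u,\delta v)/b(\delta)$.

Now take $\delta_j\to0$ and points $u_{j,1},\dots,u_{j,l}\in(0,1]$ with $\delta_ju_{j,i}\in\cT$ and $u_{j,i}\to u_i\in[0,1]$. Choose $n_j\ge j/\delta_j$ so large that, with $k_j=\lceil n_j\delta_j\rceil$, the law of $(X_{n_j,k_j}(u_{j,i}))_{i\le l}$ is within Prokhorov distance $1/j$ of this Gaussian limit. As $X_{n_j,k_j}\leadsto W$ and $W$ is continuous, these Gaussian laws converge to the law of $(W(u_i))_{i\le l}$. Hence $W$ is centered Gaussian and the covariances converge. The function $C(u,v)=\EE[W(u)W(v)^\top]$ is continuous, and $C(0,0)=0$. Since the sequences were arbitrary,
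\begin{equation}\label{eq:Klim}
K(\delta u,\delta v)/b(\delta)\longrightarrow C(u,v)\qquad(\delta\to0),
\end{equation}
uniformly over $0<u\le v\le1$ with $\delta u,\delta v\in\cT$. The choice $u=v=1$ gives
\begin{equation}\label{eq:diag}
\{\Sigma(t)+(1-t)r(t)r(t)^\top\}/a(t)^2\longrightarrow C(1,1)\qquad(t\to0,\ t\in\cT).
\end{equation}
So $\Sigma/a^2$ and $r/a$ are bounded on $\cT\cap(0,t_0)$ for some $t_0$, and $m$ is bounded on the part of $\cT$ in any compact subset of $(0,t_0)$. For $t\in(0,t_0)\setminus\cT$, define $m(t)$ as some limit point of $m(s)$ as $s\to t$ in $\cT$. Extend $r$, $f_t$, $K$, $\phi_t$ and $\rho_t$ by the same formulas. By uniformity, \eqref{eq:Klim} and \eqref{eq:diag} now hold without the restriction to $\cT$.

\medskip\noindent\emph{Step 2: the scale is regularly varying.}
We use the scaling argument of \citet{lamperti}. Let $\chi(u)=\tr C(u,u)$, and pick $u_1$ with $\chi(u_1)>0$. For $\lambda\in(0,1]$, apply \eqref{eq:Klim} to $K(\delta\lambda u_1,\delta\lambda u_1)$ at the two levels $\delta$ and $\delta\lambda$. This gives
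\[
b(\delta\lambda)/b(\delta)\longrightarrow\chi(\lambda u_1)/\chi(u_1).
\]
The limit is continuous and multiplicative in $\lambda$, equals $1$ at $1$, and tends to $0$ at $0$. It is therefore $\lambda^{1-2\gamma}$ for some $\gamma<1/2$. This proves (C1), and \eqref{eq:Klim} then gives $C(\lambda u,\lambda v)=\lambda^{1-2\gamma}C(u,v)$.

\medskip\noindent\emph{Step 3: compactness of the regression functions.}
For $s<t$, the variable $f_t-f_s$ equals $m(s)-m(t)$ on $\{U\le s\}$ and $0$ on $\{U>t\}$. The trace of a variance is half the expected squared distance between two independent copies. Hence
\[
s(1-t)\|m(t)-m(s)\|^2\le\tr\Var(f_t-f_s).
\]
By \eqref{eq:Klim}, uniformly in $0<u\le v\le1$,
\[
u(1-\delta)\|\phi_\delta(v)-\phi_\delta(u)\|^2\le\EE\|W(v)-W(u)\|^2+o(1).
\]
So $\phi_\delta$ is asymptotically equicontinuous on compact subsets of $(0,1]$. Moreover $\phi_\delta(1)=-r(\delta)/a(\delta)$ and $\|\phi_\delta\|_2^2\le\tr\Sigma(\delta)/a(\delta)^2$ are bounded. By the Arzel\`a--Ascoli argument, every sequence $\delta\to0$ has a subsequence along which $\phi_\delta$ converges locally uniformly on $(0,1]$ to a continuous function $\psi$. The $L^2$ bound makes the convergence hold in $L^1(0,1)$ too. Along this subsequence, locally uniformly,
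\begin{equation}\label{eq:rho}
\rho_\delta(u)\longrightarrow\rho(u):=\frac1u\int_0^u\psi-\psi(u).
\end{equation}

\medskip\noindent\emph{Step 4: identification of the limit points.}
Subtract two instances of \eqref{eq:K} and pass to the limit. For $0<u\le v\le w\le1$ we obtain
\begin{equation}\label{eq:L}
\rho(u)\{\psi(w)-\psi(v)\}^\top=L(u,v,w):=\{C(u,v)-C(u,w)\}/u .
\end{equation}
The function $L$ does not depend on the subsequence. By Step 2 it is homogeneous of degree $-2\gamma$.

Suppose first that $L\equiv0$. We claim that $\rho\equiv0$. Otherwise let $u_*=\inf\{u:\rho(u)\ne0\}<1$. By \eqref{eq:L}, $\psi$ is constant on $(u_*,1]$, and by \eqref{eq:rho} so is $u\rho(u)$. But $u\rho(u)\to0$ as $u\downarrow u_*$: this follows from continuity of $\rho$ if $u_*>0$, and from \eqref{eq:rho} if $u_*=0$. So $\rho$ vanishes on $(u_*,1]$, a contradiction. All limit points $\rho$ are thus zero, and (C4) holds with $c=0$.

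Suppose next that $L(u_0,v_0,w_0)\ne0$ at some point, which we fix. For $\lambda\in(0,1]$ let $z(\lambda)=\psi(\lambda w_0)-\psi(\lambda v_0)$. Homogeneity gives
\[
\rho(\lambda u)z(\lambda)^\top=\lambda^{-2\gamma}\rho(u)z(1)^\top,\qquad0<u\le u_0 .
\]
Taking $u=u_0$ shows that $z(\lambda)\ne0$. Multiplying on the right by $z(\lambda)/\|z(\lambda)\|^2$, we get $\rho(\lambda u)=\kappa(\lambda)\rho(u)$ for a continuous real function $\kappa$ with $\kappa(1)=1$. Since $\rho(u_0)\ne0$, $\kappa$ is multiplicative. Hence $\rho(u)=cu^{-g}$ on $(0,u_0]$, for some real $g$ and some $c\ne0$.

By \eqref{eq:rho}, the derivative of $u^{-1}\int_0^u\psi$ is $-\rho(u)/u$. So $\psi'(u)=-(1-g)cu^{-g-1}$ on $(0,u_0)$. If $g$ were $1$, then $\psi$ would be constant there and $\rho$ would vanish. Thus $g\ne1$, and
\[
L(u,v,w)=-(1-g)\,cc^\top u^{-g}\int_v^ws^{-g-1}\ud s,\qquad u\le v\le w\le u_0 .
\]
Homogeneity forces $g=\gamma$, and then $L$ determines $cc^\top$. So $c$ is the same for all subsequences, up to sign. Using \eqref{eq:rho} on $[u_0/2,u_0]$ and local uniformity in (C1), we conclude that
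\[
\min_{e\in\{-1,1\}}\ \sup_{t/2\le s\le t}\|r(s)/a(s)-ec\|\longrightarrow0\qquad(t\to0).
\]
Consecutive intervals $[2^{-j-1},2^{-j}]$ share a point and $c\ne0$, so the minimizing sign is eventually constant in $j$. This proves (C4). In both cases \eqref{eq:diag} gives (C2) with $\Lambda=C(1,1)-cc^\top$.

\subsubsection*{Necessity: slowly growing $k$}

It remains to prove (C3). Let again $\delta=k/n$, with $k\to\infty$ and $\delta\to0$. Both parts of Lemma~\ref{lem:tech} now apply. By Lemma~\ref{lem:max} and \eqref{eq:psi},
\[
\limsup_n\EE\sup_{|v-1|\le\eta}\|\Gamma_n(v)-\Gamma_n(1)\|^2\le64\tr\{\Psi(1+\eta)-\Psi(1-\eta)\},
\]
which tends to $0$ with $\eta$. For $\beta_n$ the corresponding bound is $128\eta$. Since $\phi(1)=-c$, \eqref{eq:away} becomes
\[
X_{n,k}(1)=k^{-1/2}\sum_{i\le n}\zeta_{\delta,i}+o_\PP(1),\qquad\zeta_\delta=(\xi_\delta+c)\un\{U\le\delta\}-\delta c .
\]
The summands are independent copies of the centered vector $\zeta_\delta$. The normalized sum converges in law to $\mathcal N(0,C(1,1))$. Its variance $\Sigma(\delta)/a(\delta)^2+(1-\delta)cc^\top$ converges to $C(1,1)$ as well. By Feller's converse to the Lindeberg theorem, each coordinate with positive limiting variance satisfies the Lindeberg condition. The other coordinates satisfy it trivially. In particular
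\begin{equation}\label{eq:lind}
\delta^{-1}\EE\big[\|\zeta_\delta\|^2\un\{\|\zeta_\delta\|>\sqrt k/2\}\big]\longrightarrow0 .
\end{equation}

If (C3) fails, there are $\epsilon>0$ and $t_j\to0$ with $\EE_{t_j}[\|\xi_{t_j}\|^2\un\{\|\xi_{t_j}\|>j\}]\ge\epsilon$. Take
\begin{equation}\label{eq:slow}
k_j=j^2,\qquad n_j=\lfloor k_j/t_j\rfloor,\qquad\delta_j=k_j/n_j .
\end{equation}
Then $\delta_j\ge t_j$ and $\delta_j/t_j\to1$. On $\{U\le t_j\}$,
\[
\zeta_{\delta_j}=\frac{a(t_j)}{a(\delta_j)}\,\xi_{t_j}+\bar\phi_{\delta_j}(t_j/\delta_j)+(1-\delta_j)c .
\]
The ratio tends to $1$ and the last two terms are bounded. For large $j$ we therefore have $\|\zeta_{\delta_j}\|\ge\|\xi_{t_j}\|/2>\sqrt{k_j}/2$ on $\{U\le t_j,\|\xi_{t_j}\|>j\}$. The left side of \eqref{eq:lind} is then at least $\epsilon t_j/(4\delta_j)$, a contradiction.

\subsubsection*{Conclusion}

We have proved (i) and (ii). Together they show that a limit in (ii) is some $W_{\gamma,\Lambda,c}$. Lemma~\ref{lem:tech}(ii) gives $(1-2\gamma)\Lambda\succeq cc^\top$, and then $\Lambda\ne0$ because $W$ is not zero. Model C attains all such parameters. This proves (iii).
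\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Take $a\equiv1$. Under tail regularity, Lemma~\ref{lem:tech}(i) gives, uniformly in $u$,
\begin{equation}\label{eq:round}
\sqrt k\{D_n^*(u)-D_n(u)\}=\sqrt k(u_k-u)\bar m(\delta)+\sqrt k\int_u^{u_k}\phi_\delta=\sqrt k(u_k-u)\bar m(\delta)+O(k^{\theta-1/2}).
\end{equation}
Condition \eqref{eq:uiH} is equivalent to (C3) together with boundedness of $\bar m$ near $0$. So the `if' part follows from Theorem~\ref{thm:main}(i) and \eqref{eq:round}.

Conversely, $X_{n,k}(u)$ is the value of $\sqrt k(\hat D_n-D_n)$ at $u_k$. By asymptotic equicontinuity, $X_{n,k}$ has the same Brownian limit and $\sqrt k\sup\|D_n^*-D_n\|\to0$. Theorem~\ref{thm:main}(ii) gives tail regularity, with $\gamma=0$. The covariance \eqref{eq:cov} must not depend on $v$, so $c=0$ and $\Sigma(t)\to\Lambda$. By \eqref{eq:round}, $\bar m(k/n)/\sqrt k\to0$ whenever $k\to\infty$ and $k/n\to0$. If $\|\bar m(t_j)\|\ge j$ along some $t_j\to0$, the choice \eqref{eq:slow} contradicts this, because $\bar m(t_j)-\bar m(\delta_j)\to0$. So $\bar m$ is bounded near $0$, and \eqref{eq:uiH} holds.
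\end{proof}

\begin{remark}[Scope of the converse]
Like Theorem~3 of \citet{apsz}, Theorem~\ref{thm:main} concerns all intermediate sequences at once. We do not characterize convergence along a single prescribed sequence, nor do we treat infinite variances.
\end{remark}

\section{Estimation without smoothness}\label{sec:estimation}

The pointwise condition (C4) is necessary for uniform convergence of the process. The TIREX matrices depend on the process only through integrals, and we now show that for them (C4$'$) is enough. That a smooth weight can make up for a rough distribution is a familiar principle for $L$-statistics \citep{shorack,stigler}.

\subsection{A finite sample expansion}

With $f_t$ as in \eqref{eq:f}, define for almost every $u$ the sum of independent centered terms
\[
\mathbb L_n(u)=k^{-1/2}\sum_{i\le n}\big\{f_{\delta u}(H_i,U_i)-\EE f_{\delta u}\big\}.
\]
A \emph{weight} is a function $w$ on $[0,1]$ whose values are matrices with $q$ columns. We extend it by zero and write $\TV(w)$ for its total variation on $\rset$ in operator norm.

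\begin{theorem}[Expansion under a second moment]\label{thm:finite}
There is a universal constant $C_0$ with the following property. Let $q$ be arbitrary, $F_Y$ continuous and $\EE\|H\|^2<\infty$. Let $\alpha\in(0,1)$, $256/\alpha\le k\le n/2$ and $\sigma^2=\tr\Sigma(2k/n)$. With probability at least $1-\alpha$,
\begin{equation}\label{eq:L2}
\sqrt k\,\|\hat D_n-D_n^*\|_2\le C_0\,\sigma\alpha^{-1/2},
\end{equation}
and, simultaneously for all weights $w$ of bounded variation,
\begin{equation}\label{eq:lin}
\Big\|\int_0^1w\,\big\{\sqrt k(\hat D_n-D_n^*)-\mathbb L_n\big\}\ud u\Big\|\le C_0\,\sigma\TV(w)\,\alpha^{-3/4}k^{-1/4}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:finite}.

\begin{remark}[The order $k^{-1/4}$ is optimal]
Let $k$ be intermediate, $w=\un_{[0,1]}$ and $H=k^{1/4}\un\{\delta<U\le\delta(1+k^{-1/2})\}$. Then $\sigma^2\le1/2$, and $D_n^*$ and $\mathbb L_n$ vanish on $[0,1)$. Let $J=k-\#\{i:U_i\le\delta\}$. With probability bounded away from zero for large $k$, we have $\sqrt k/4\le J\le\sqrt k/2$ and at least $\sqrt k/2$ of the $H_i$ are nonzero. On this event the left side of \eqref{eq:lin} is $k^{-5/4}J(J+1)/2\ge k^{-1/4}/32$.
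\end{remark}

\begin{cor}[Convergence of integrals]\label{cor:weak}
Assume weak tail regularity and let $k$ be intermediate. Then $\|X_{n,k}\|_2=O_\PP(1)$, and $\int_0^1wX_{n,k}\leadsto\int_0^1wW_{\gamma,\Lambda,c}$ for every square integrable weight $w$.
\end{cor}

\begin{proof}
By (C1) and (C2), $\sigma=O(a(\delta))$. So the first claim follows from \eqref{eq:L2}, and by density it suffices to treat $w$ of bounded variation. Since $\mathbb L_n/a(\delta)=\Gamma_n-\phi_\delta\beta_n$, \eqref{eq:lin} gives
\[
\int_0^1wX_{n,k}=\int_0^1w(\Gamma_n-\phi\beta_n)-\int_0^1w(\phi_\delta-\phi)\beta_n+o_\PP(1).
\]
The first integral on the right has the stated limit by Lemma~\ref{lem:gamma}. The second is $k^{-1/2}$ times the centered sum of the $J_\delta(U_i/\delta)$, where $J_\delta(s)=\un\{s\le1\}\int_s^1w(\phi_\delta-\phi)$. Its second moment is thus at most $\|J_\delta\|_2^2$. By the weak convergence in Lemma~\ref{lem:tech}(ii), $J_\delta\to0$ pointwise and boundedly, so this moment tends to $0$.
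\end{proof}

\subsection{The TIREX matrices and the estimated subspace}

In this subsection $H$ and $W=W_{\gamma,\Lambda,c}$ are viewed as matrices with $p$ rows. Let $M_n^*=\int_0^1D_n^*D_n^{*\top}\ud u$, and let $M^+$ denote the Moore--Penrose inverse of a matrix $M$.

\begin{theorem}[Limit laws of the matrix and of the projector]\label{thm:space}
Assume weak tail regularity and let $k$ be intermediate. Suppose that, for some numbers $b_n>0$ and some function $\Phi\in L^2$,
\[
\|D_n^*/b_n-\Phi\|_2\to0,\qquad e_n:=\frac{a(k/n)}{b_n\sqrt k}\to0 .
\]
Put $M=\int_0^1\Phi\Phi^\top$ and $B=\int_0^1W\Phi^\top$.
\begin{itemize}
\item[(i)] We have $(\hat M_n-M_n^*)/(b_n^2e_n)\leadsto B+B^\top$.
\item[(ii)] If moreover $M$ has column space $E_e$ and $\sqrt k\,\|Q_eD_n^*\|_2/a(k/n)\to0$, then
\[
(\hat P_n-P_e)/e_n\leadsto Q_eBM^++(Q_eBM^+)^\top .
\]
\end{itemize}
\end{theorem}

\begin{proof}
We have $\hat D_n/b_n=D_n^*/b_n+e_nX_{n,k}$. By Corollary~\ref{cor:weak}, $\|X_{n,k}\|_2=O_\PP(1)$ and $B_n:=\int X_{n,k}\Phi^\top\leadsto B$. Expanding the product gives $(\hat M_n-M_n^*)/(b_n^2e_n)=B_n+B_n^\top+o_\PP(1)$, which proves (i).

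For (ii) we drop the subscripts of the projectors. The matrix $A=\hat M_n/b_n^2$ tends to $M$ in probability, and $M$ has rank $d$. So $\hat P\to P$ in probability. Also $P\Phi=\Phi$, and $Q\hat D_n/b_n=e_n\{QX_{n,k}+o(1)\}$ in $L^2$. Therefore $QAP=e_n\{QB_n+o_\PP(1)\}$.

Let $R=Q\hat PP$. Multiplying $A\hat P=\hat PA$ by $Q$ on the left and $P$ on the right gives
\[
(QAP)(P\hat PP)+(QAQ)R=R(PAP)+(Q\hat PQ)(QAP).
\]
Hence $RM=QAP+o_\PP(1)(\|QAP\|+\|R\|)$. As $R=RMM^+$, we get $R=e_n\{QB_nM^++o_\PP(1)\}$. Finally $P(\hat P-P)P=-P(\hat P-P)^2P$ and $Q(\hat P-P)Q=Q(\hat P-P)^2Q$. So $\hat P-P=R+R^\top+O(\|\hat P-P\|^2)$, and (ii) follows.
\end{proof}

\begin{remark}[(S1) is not needed for the matrices]
Under (S2) and (S3) alone, Theorem~\ref{thm:space}(i) applies with $a\equiv1$, $b_n=1$ and $\Phi(u)=u\nu$. Moreover $\|D_n^*-D_n\|_2\le\|m(\delta\,\cdot)\|_2/k=O(1/k)$. So $\sqrt k(\hat M_n-\int D_nD_n^\top)$ is asymptotically normal. \citet{apsz} indicate this conclusion under (S1)--(S3). It holds in Model D too, where the conclusion of their Theorem~3 is false.
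\end{remark}

\begin{cor}[Gaussian linear model]
In Model A let $d=1$ and $P_e=\omega\omega^\top$. For both TIREX1 and TIREX2, and for every intermediate sequence,
\[
\varrho\sqrt{2k\log(n/k)}\,(\hat P_n-P_e)\leadsto\sqrt{6/5}\,(G\omega^\top+\omega G^\top),\qquad G\sim\mathcal N(0,Q_e).
\]
\end{cor}

\begin{proof}
In both cases $Q_eD_n^*=0$, and $D_n^*(u)=u_k\bar m(\delta)+O(a(\delta))$ uniformly in $u$. Apply Theorem~\ref{thm:space} with $b_n=\varrho y_\delta$ and $\Phi(u)=u\omega$ for TIREX1, and with $b_n=\varrho^2y_\delta^2$ and $\Phi(u)=u\omega\omega^\top$ for TIREX2. Both choices give $e_n^{-1}=\varrho y_\delta\sqrt k$ and $M=\omega\omega^\top/3$. The process $W_0=Q_eW$ (respectively $Q_eW\omega$) is a Brownian motion with covariance $Q_e$, and $Q_eBM^+=3\int_0^1uW_0(u)\ud u\;\omega^\top$. It remains to note that $9\int_0^1\!\int_0^1uv\min(u,v)\ud u\ud v=6/5$.
\end{proof}

We close with a bound that involves no limiting assumption. Its second part is a quantitative form of the TIREX principles, Theorems 1 and 2 of \citet{apsz}, and uses their idea of subtracting the null term \eqref{eq:lc}.

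\begin{proposition}[Finite sample error of the projector]
In the setting of Theorem~\ref{thm:finite}, suppose that the $d$-th largest eigenvalue $\lambda_n$ of $P_eM_n^*P_e$ is positive. With probability at least $1-\alpha$,
\[
\|\hat P_n-P_e\|\le\sqrt{\frac8{\lambda_n}}\Big\{\frac{C_0\sigma}{\sqrt{\alpha k}}+\sup_{t\le k/n}\|Q_e\bar m(t)\|\Big\}.
\]
If $H$ is a function of $Z$ satisfying \eqref{eq:lc}, then for all $A\ge0$, with $\varepsilon(t)$ as in \eqref{eq:tci},
\[
\|Q_e\bar m(t)\|\le A\,\varepsilon(t)+t^{-1}\sup_{\|x\|=1}\EE\big(|\langle x,Q_eH\rangle|-A\big)_+ .
\]
\end{proposition}

\begin{proof}
Let $\Delta=\hat D_n-P_eD_n^*$. Among projectors $\Pi$ of rank $d$, $\hat P_n$ minimizes $\|(I_p-\Pi)\hat D_n\|_2$. So $\|(I_p-\hat P_n)\hat D_n\|_2\le\|Q_e\Delta\|_2\le\|\Delta\|_2$, and
\[
4\|\Delta\|_2^2\ge\|(I_p-\hat P_n)P_eD_n^*\|_2^2\ge\lambda_n\tr\{(I_p-\hat P_n)P_e\}=\tfrac12\lambda_n\|\hat P_n-P_e\|^2 .
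\]
The first bound follows from $\|\Delta\|_2\le\|\hat D_n-D_n^*\|_2+\|Q_eD_n^*\|_2$ and \eqref{eq:L2}.

Next let $g=\PP(U\le t\mid Z)-\PP(U\le t\mid P_eZ)$, so that $|g|\le1$ and $\EE|g|=t\varepsilon(t)$. By \eqref{eq:lc}, $tQ_e\bar m(t)=\EE[gQ_eH]$. For a unit vector $x$, bound $|g\langle x,Q_eH\rangle|$ by $A|g|+(|\langle x,Q_eH\rangle|-A)_+$ and take expectations.
\end{proof}

\appendix

\section{Auxiliary results for Section~\ref{sec:process}}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:max}}

Let $I=[s,t]$ and let $\epsilon_i$ be independent random signs, independent of the sample. By symmetrization,
\[
\EE\sup_{y\in I}\|S(y)-S(s)\|^2\le4\,\EE\sup_{y\in I}\Big\|\sum_i\epsilon_i\zeta_i\un\{s<U_i\le y\}\Big\|^2 .
\]
Given the sample, the sum on the right is a martingale in $y$. By Doob's inequality the right side is at most $16n\,\EE[\|\zeta\|^2\un\{U\in I\}]$. Passing to increments $S(y)-S(x)$ costs a further factor $4$. \qed

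\subsection{Proof of Lemma~\ref{lem:gamma}}

We apply Theorem 2.11.22 of \citet{vw}, on classes of functions changing with $n$, in the following form. Let $\{g_{n,v}:v\in[0,2]\}$ be pointwise measurable classes with envelopes $F_n$. Suppose that
\begin{itemize}
\item[(a)] $\EE F_n^2=O(1)$, and $\EE[F_n^2\un\{F_n>\epsilon\sqrt n\}]\to0$ for all $\epsilon>0$;
\item[(b)] $\sup_{|u-v|\le\eta_n}\EE(g_{n,u}-g_{n,v})^2\to0$ whenever $\eta_n\to0$;
\item[(c)] the covering numbers in $L^2(\pi)$ at radius $\epsilon\|F_n\|_{L^2(\pi)}$ are bounded by a polynomial in $1/\epsilon$, uniformly in $n$ and in the finitely supported probability $\pi$.
\end{itemize}
Then $v\mapsto\mathbb G_ng_{n,v}$ is asymptotically tight and equicontinuous.

Let $g$ be a coordinate of $(\xi_\delta,1)$. Take $g_{n,v}=\delta^{-1/2}g\un\{U\le\delta v\}$ and $F_n=\delta^{-1/2}|g|\un\{U\le2\delta\}$. Right continuity in $v$ gives pointwise measurability. We have
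\[
\xi_\delta=\frac{a(2\delta)}{a(\delta)}\,\xi_{2\delta}+\bar\phi_\delta(2),
\]
where the ratio and the last term are bounded. Since $F_n>\epsilon\sqrt n$ implies $|g|>\epsilon\sqrt k$, (a) follows from (C2) and (C3). Property (b) follows from the uniform convergence of traces in Lemma~\ref{lem:tech}(ii), and is immediate for $g=1$. For (c), the squared $L^2(\pi)$ distance between $g_{n,u}$ and $g_{n,v}$ is an increment of the nondecreasing function $v\mapsto\int g_{n,v}^2\ud\pi$. So the covering number is at most $1+\epsilon^{-2}$.

Thus $(\Gamma_n,\beta_n)$ is asymptotically tight and equicontinuous. Its covariances converge to the stated ones by \eqref{eq:psi} and (C4$'$), as the products of means are $O(\delta)$. By (a), the Lindeberg theorem gives convergence of the finite dimensional laws. \qed

\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

Identity \eqref{eq:dec} stays true when $\bar m(\delta)$ is replaced by any constant in $\xi_\delta$ and $\phi_\delta$. We use it with $a\equiv1$ and the constant $\bar m(2\delta)$. So in this appendix $\Gamma_n$ is built from $\xi=H-\bar m(2\delta)$, and $\phi_\delta$ is replaced by
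\[
\mu(v)=\{m(\delta v)-\bar m(2\delta)\}\un\{0<v<2\}.
\]
Then $\mathbb L_n=\Gamma_n-\mu\beta_n$, and $\int_\rset\|\mu\|^2\le\delta^{-1}\EE[\|\xi\|^2\un\{U\le2\delta\}]=2\sigma^2$. The letter $C$ denotes universal constants.

\medskip\noindent\emph{A good event.}
Let $\eta=16/\sqrt{\alpha k}$, which lies in $[1/k,1]$, and let
\[
V_n(u)=\sup\{\|\Gamma_n(v)-\Gamma_n(u)\|:v\in[0,2],\ |v-u|\le2\eta\}.
\]
Lemma~\ref{lem:max} gives $\EE(\beta_n^*)^2\le128$ and $\EE\sup_{[0,2]}\|\Gamma_n\|^2\le128\sigma^2$. With Fubini's theorem it also gives
\[
\EE\|V_n\|_2^2\le\frac{64}\delta\int_0^1\EE\big[\|\xi\|^2\un\{U\le2\delta,\ |U/\delta-u|\le2\eta\}\big]\ud u\le512\,\eta\sigma^2 .
\]
By Markov's inequality, with probability at least $1-\alpha$,
\begin{equation}\label{eq:good}
\beta_n^*\le\eta\sqrt k,\qquad\sup_{[0,2]}\|\Gamma_n\|\le C\sigma\alpha^{-1/2},\qquad\|V_n\|_2\le C\sigma(\eta/\alpha)^{1/2}.
\end{equation}
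We work on this event. By \eqref{eq:T}, $T_n(1)\le2$, and both $u_k$ and $T_n(u)$ are within $2\eta$ of $u$.

\medskip\noindent\emph{Proof of \eqref{eq:L2}.}
We have $\|\int_{u_k}^{T_n(u)}\mu\|\le\int_{-2\eta}^{2\eta}\|\mu(u+x)\|\ud x$. By Minkowski's inequality the $L^2$ norm of the right side is at most $4\sqrt2\,\eta\sigma$. Now \eqref{eq:L2} follows from \eqref{eq:dec} and \eqref{eq:good}.

\medskip\noindent\emph{Proof of \eqref{eq:lin}.}
By \eqref{eq:dec}, the value of $\sqrt k(\hat D_n-D_n^*)-\mathbb L_n$ at $u$ is
\begin{equation}\label{eq:three}
\big\{\Gamma_n(T_n(u))-\Gamma_n(u)\big\}-\sqrt k\int_u^{u_k}\mu+\Big\{\sqrt k\int_u^{T_n(u)}\mu+\mu(u)\beta_n(u)\Big\}.
\end{equation}
The first two terms have $L^2$ norms at most $\|V_n\|_2$ and $\sigma\sqrt{2/k}$. Both are at most $C\sigma\alpha^{-3/4}k^{-1/4}$. Since $\|w(u)\|_{\rm op}\le\TV(w)$, their integrals against $w$ satisfy the required bound.

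In the third term we move the random shift from $\mu$ to $w$, as is done for $L$-statistics \citep{boos}. Let $\hat F(v)=k^{-1}\#\{i:U_i\le\delta v\}=v+\beta_n(v)/\sqrt k$. Then $v<T_n(u)$ if and only if $\hat F(v)<u$. By Fubini's theorem,
\[
\int_0^1w(u)\int_u^{T_n(u)}\mu(v)\ud v\ud u=\int_0^2\Big(\int_{\hat F(v)}^vw(u)\ud u\Big)\mu(v)\ud v .
\]
The inner integral on the right equals $-w(v)\beta_n(v)/\sqrt k+R(v)$, where
\[
\|R(v)\|_{\rm op}\le\int_{-\eta}^\eta\|w(v+x)-w(v)\|_{\rm op}\ud x .
\]
As a function of $v$, the integrand is bounded by $\TV(w)$ and has integral at most $|x|\TV(w)$. Its $L^2(\rset)$ norm is therefore at most $|x|^{1/2}\TV(w)$, and that of $\|R\|_{\rm op}$ is at most $2\eta^{3/2}\TV(w)$. The integral of $w$ against the third term of \eqref{eq:three} equals $\sqrt k\int_0^2R\mu$. By the Cauchy--Schwarz inequality its norm is at most
\[
2\sqrt{2k}\,\eta^{3/2}\sigma\TV(w)\le C\sigma\TV(w)\,\alpha^{-3/4}k^{-1/4}.
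\]
The event \eqref{eq:good} does not depend on $w$, so the proof is complete. \qed

\end{document}
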